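\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{remark}[mydef]{Remark}
\newtheorem*{question}{Question}
\theoremstyle{plain}
\newtheorem{theorem}[mydef]{Theorem}
\newtheorem{proposition}[mydef]{Proposition}
\newtheorem{lemma}[mydef]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Xt}{\widetilde{X}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\title[Hilbert property from one elliptic curve]{Hilbert property for degree-one del Pezzo surfaces with an elliptic curve of low degree}
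\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G05, 14J26 (14J27, 14J28, 11G35).}

\begin{document}

\begin{abstract}
Let $S$ be any del Pezzo surface of degree one over a field finitely generated over $\Q$. We show that $S$ has the Hilbert property as soon as $|{-2K_S}|$ or $|{-3K_S}|$ contains one curve of geometric genus one with infinitely many rational points. This extends a theorem of Demeio, Streeter and Winter, which concerns a family with at most four moduli. We also obtain explicit families which dominate the eight-dimensional moduli space, have generic Picard rank one, and all of whose smooth members have the Hilbert property. The proof lifts a genus-one curve in $|{-3K_S}|$ to a K3 double cover of $S$, on which it moves in a pencil.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A del Pezzo surface $S$ of degree one always has a rational point, namely the base-point $\cO$ of $|{-K_S}|$. This paper addresses the following question about how many others it has.

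\begin{question}
Let $K$ be a field finitely generated over $\Q$. Does every del Pezzo surface of degree one over $K$ satisfy the Hilbert property?
\end{question}

The Hilbert property asks that the rational points remain Zariski-dense after one discards those which lift to any given finite collection of covers of degree at least $2$; see Section~\ref{sec:HP}. The difficult case of the question is that of Picard rank one, where even Zariski-density is open.

Most of what is known comes from curves of low genus. Salgado and van Luijk \cite{SvL} attached a curve of genus at most one to a general point of $S$, and proved density when that curve has infinitely many rational points. Bulthuis \cite{BUL} obtained a pencil of genus-one curves from a torsion point on an anticanonical curve, and Desjardins and Jovanovic \cite{DJ} studied pencils in $|{-3K_S}|$ with a triple point. When such a pencil exists, $S$ carries two genus-one fibrations, and one can pass from density to the Hilbert property by the method of Corvaja and Zannier \cite{CZ} and Demeio \cite{DEM}. In another direction, Cheltsov, Loginov, Orlov and Prokhorov \cite{CLOP} recently constructed unirational examples of Picard rank one.

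The work closest to ours is that of Demeio, Streeter and Winter \cite{DSW}. It concerns the smooth surfaces in $\P(2,3,1,1)$ of the form
\begin{equation}\label{eq:nijgh}
y^2=x^3+a_4(f(z/w))\,xw^4+a_6(f(z/w))\,w^6,
\end{equation}
where $a_4(u)=au+b$, $a_6(u)=cu^2+du+e$ and $f$ is a cubic polynomial. These are triple covers of cubic surfaces. Desjardins and Winter \cite{DW} and Nijgh \cite{NIJ} pulled back the tangent plane sections to get a two-dimensional family of genus-one curves in $|{-3K_S}|$. In \cite[Thm.~1.2]{DSW} this family is used to prove the Hilbert property for \eqref{eq:nijgh}, under a hypothesis equivalent to Zariski-density. The surfaces \eqref{eq:nijgh} depend on at most four moduli, while del Pezzo surfaces of degree one depend on eight.

Our main result shows that neither the special equation nor the family of curves is needed. A single curve is enough, on any surface.

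\begin{theorem}\label{thm:1}
Let $S$ be a del Pezzo surface of degree one over a field $K$ finitely generated over $\Q$. Suppose that $|{-2K_S}|$ or $|{-3K_S}|$ contains a geometrically integral curve $C$ of geometric genus one such that $C(K)$ is infinite. Then $S$ satisfies the Hilbert property over $K$.
\end{theorem}

A genus-one curve in $|{-2K_S}|$ belongs to a pencil of such curves, so that case follows the pattern of \cite{BUL,DEM}. The new case is $|{-3K_S}|$. There $C$ typically has three nodes, and its strict transform in their blowup has self-intersection $-3$, so it does not move in a pencil of genus-one curves on $S$.

For the surfaces \eqref{eq:nijgh}, a short computation produces a suitable $C$ and gives the following.

\begin{theorem}\label{thm:2}
Let $S$ be a smooth surface \eqref{eq:nijgh} over a field $K$ finitely generated over $\Q$. Suppose that the curve $z=t_0w$ on $S$ has infinitely many $K$-points for some $t_0\in K$. If $f''(t_0)=0$, assume further that $f'(t_0)\neq0$ and $(a,a_6'(f(t_0)))\neq(0,0)$. Then $S$ satisfies the Hilbert property over $K$.
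\end{theorem}

\begin{remark}
At most one value of $t_0$ is excluded. Thus Theorem~\ref{thm:2} applies whenever $S(K)$ is Zariski-dense (Lemma~\ref{lem:dense}), and so it contains \cite[Thm.~1.2]{DSW}. The separability of $f(t)-f(t_0)$, which is assumed there, is not required.
\end{remark}

By \cite[Thm.~1.5]{DSW}, a non-thin set of the surfaces \eqref{eq:nijgh} have both Picard rank one and the Hilbert property. Theorem~\ref{thm:1} yields families with all eight moduli in which no hypothesis on rational points is left to check.

\begin{theorem}\label{thm:3}
Let $K$ be finitely generated over $\Q$. Fix a cubic form $k\in K[z,w]$ such that $v^2=k(t,1)$ is an elliptic curve of positive rank over $K$, for instance $k=z^3-2w^3$. For forms $l,r,m\in K[z,w]$ of degrees $1,2,3$, consider the surface
\begin{equation}\label{eq:family}
y^2=x(x-r)^2+(wx-k)(lx+m)
\end{equation}
in $\P(2,3,1,1)$.
\begin{enumerate}
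\item Every smooth surface \eqref{eq:family} satisfies the Hilbert property over $K$.
\item The general surface \eqref{eq:family} is smooth, and the family dominates the moduli space of del Pezzo surfaces of degree one.
\item For $(l,r,m)$ outside a thin subset of $K^9$, the surface has Picard rank one.
\end{enumerate}
\end{theorem}

Here is the construction behind Theorem~\ref{thm:1}. Write $S$ as $y^2=F(x,z,w)$ and let $C\in|{-3K_S}|$. The normalization of $C$ is a plane cubic $\Phi(z,w,v)=0$, on which $x$ and $y$ are given by a quadratic form $\xi$ and a cubic form $\eta$. Thus $\eta^2-F(\xi,z,w)=\Phi\Psi$ for a further cubic form $\Psi$. It follows that each of the cubics
\[
\Phi+2\mu\eta+\mu^2\Psi=0
\]
maps to $S$, by $x=\xi$ and $y=\eta+\mu\Psi$. Their total space is in general a K3 double cover of $S$, belonging to a family studied in \cite{vGS}.

Two things then have to be proved. The first is that density of rational points on this double cover implies the Hilbert property for $S$, although their image in $S$ is thin. We do this in Section~\ref{sec:criterion}, by adapting arguments of \cite{CZ,DEM,DSW}. The second is the density itself. The image of $C$ under $y\mapsto-y$ gives a multisection of the family of cubics, and as in \cite{BT} it suffices to know that this multisection is not torsion. We prove this for every $S$ and $C$ that we need by a monodromy argument (Proposition~\ref{prop:nontorsion}). Theorems~\ref{thm:2} and~\ref{thm:3} are deduced in Section~\ref{sec:families}.

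\begin{remark}
We do not answer the Question in general, since we cannot produce a curve $C$ on an arbitrary $S$. We also do not know whether Theorem~\ref{thm:1} holds for a curve in $|{-K_S}|$. That would show that density implies the Hilbert property for all del Pezzo surfaces of degree one over $K$.
\end{remark}

\section{Double covers and the Hilbert property}\label{sec:criterion}

Throughout, $K$ is a field finitely generated over $\Q$, and we fix an embedding $\Kb\subset\CC$. We let $S$ be a del Pezzo surface of degree one over $K$. The blowup $\cE$ of $S$ at $\cO$ carries an elliptic fibration $\pi\colon\cE\to\P^1$. Its fibers are the anticanonical curves, and they are all geometrically integral. A \emph{genus-one fibration} is a morphism from a smooth projective surface to $\P^1$ whose generic fiber is a geometrically integral curve of genus one.

\subsection{Hilbert property}\label{sec:HP}

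\begin{mydef}
Let $V$ be a normal geometrically integral $K$-variety. A \emph{cover} of $V$ is a finite surjective morphism $\psi\colon Y\to V$ of degree at least $2$, with $Y$ normal and geometrically integral. We say that $V$ satisfies the \emph{Hilbert property} if $V(K)\setminus\bigcup_i\psi_i(Y_i(K))$ is Zariski-dense for every finite collection of covers $\psi_i\colon Y_i\to V$.
\end{mydef}

This is a birational property, and it says exactly that $V(K)$ is not thin \cite[Ch.~3]{SER}. We use three known results.

\begin{theorem}\label{thm:inputs}
The following hold.
\begin{enumerate}
\item \textup{(Faltings \cite[Thm.~3, p.~205]{FW})} A smooth projective curve of genus at least $2$ over $K$ has finitely many $K$-points.
\item \textup{(Merel; for finitely generated fields, Colliot-Th\'el\`ene \cite[Appendix]{DW})} There is an integer $N_K\geq1$ which kills the torsion of $E(K)$ for every elliptic curve $E/K$.
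\item \textup{(Salgado--van Luijk \cite[\S6]{SvL})} The base change of $\pi$ along a non-constant map from a curve of genus at most one has no non-zero torsion section.
\end{enumerate}
\end{theorem}

Let $X\to\P^1$ be a genus-one fibration, and let $h$ be a divisor class of degree $n>0$ on its fibers. A point $p$ of a smooth fiber determines the point $np-h$ of the Jacobian of that fiber. An integral multisection is \emph{torsion} if $np-h$ is torsion at its generic point.

\begin{lemma}\label{lem:dense}
Suppose that the fibration and $h$ are defined over $K$. There is a proper closed subset $Z\subset X$ such that every $K$-point outside $Z$ lies on a smooth fiber with infinitely many $K$-points. Moreover, if some non-torsion multisection has infinitely many $K$-points, then $X(K)$ is Zariski-dense.
\end{lemma}

\begin{proof}
Let $Z$ be the union of the singular fibers and the locus $N_K(np-h)=0$, and apply Theorem~\ref{thm:inputs}(2). A non-torsion multisection meets $Z$ in a finite set.
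\end{proof}

\subsection{A criterion}

\begin{proposition}\label{prop:criterion}
Let $\mu\colon X\to\P^1$ be a genus-one fibration over $K$, and let $\phi\colon X\dashrightarrow\cE$ be a dominant rational map of degree $1$ or $2$. Assume that:
\begin{enumerate}
\item $X(K)$ is Zariski-dense;
\item if $\deg\phi=2$, then $\phi$ is branched along a curve which dominates the base of $\pi$;
\item with at most one exception, each geometric fiber $D$ of $\pi$ is dominated by an integral curve $\Gamma\subset X_{\Kb}$ such that $\mu|_\Gamma$ is non-constant and $\phi$ is \'etale at the generic point of $\Gamma$.
\end{enumerate}
Then $S$ satisfies the Hilbert property.
\end{proposition}

\begin{proof}
Fix finitely many covers of $\cE$. Call a cover \emph{vertical} if it is \'etale over the generic fiber of $\pi$, and \emph{horizontal} otherwise.

\smallskip
\textbf{Vertical covers.} The complement of any one fiber $D$ in $\cE(\CC)$ is simply connected. Indeed, $\cE(\CC)$ is simply connected and $D$ is integral, so the fundamental group of the complement is normally generated by a small loop around $D$. This loop can be drawn in the zero section minus a point, where it is contractible.

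Let $Y\to\cE$ be a vertical cover. By purity of the branch locus, it is branched along at least two geometric fibers. One of them is dominated by a curve $\Gamma$ as in (3). By (2), the algebra $K(X)\otimes_{K(\cE)}K(Y)$ is a field. Let $Y'$ be the normalization of $X$ in it. Then $Y'\to X$ is branched along $\Gamma$, so the generic fiber of $Y'\to\P^1$ is an integral curve ramified over the generic fiber of $\mu$. Its geometric components are conjugate, so they are all ramified, and they have genus at least $2$.

By Theorem~\ref{thm:inputs}(1), all but finitely many fibers of $\mu$ therefore contain only finitely many $K$-points which lift to $Y'(K)$. By (1) and Lemma~\ref{lem:dense}, infinitely many fibers of $\mu$ have infinitely many $K$-points. Over a dense open subset of $X$ we have $Y'=X\times_{\cE}Y$. It follows that the set $\mathcal A\subset\cE(K)$ of points which lift to none of our vertical covers is Zariski-dense.

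\smallskip
\textbf{Horizontal covers.} By Lemma~\ref{lem:dense}, there are infinitely many smooth fibers $E$ of $\pi$ such that $E(K)$ is infinite and contains a point $P\in\mathcal A$. After discarding finitely many of them, we may assume two things. The vertical covers are \'etale over $E$, and the preimage of $E$ in each horizontal cover is smooth with geometric components of genus at least $2$.

A connected \'etale cover of $E$ with a $K$-point is an isogeny followed by a translation. Hence there is $N\geq1$ such that the points of $E(K)$ which lift to a vertical cover form a union of cosets of $N\cdot E(K)$. The infinite set $P+N\cdot E(K)$ is thus contained in $\mathcal A$. Only finitely many of its points lift to a horizontal cover, by Theorem~\ref{thm:inputs}(1). Letting $E$ vary, we obtain a dense set of points which lift to none of the covers.
\end{proof}

\section{Genus-one curves on degree-one del Pezzo surfaces}\label{sec:curves}

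In this section we prove Theorem~\ref{thm:1}. Write
\[
S\colon\ y^2=F(x,z,w)=x^3+F_2x^2+F_4x+F_6,
\]
with $F_i\in K[z,w]$ homogeneous of degree $i$. We are free to add a quadratic form in $z,w$ to the coordinate $x$. The branch curve $F=0$ in $\P(2,1,1)$ is smooth and geometrically irreducible. In particular
\begin{equation}\label{eq:smooth}
F_6\neq0,\quad\text{and $F_4$ does not vanish at any multiple root of $F_6$.}
\end{equation}

Let $C$ be as in Theorem~\ref{thm:1}. Its strict transform is a multisection of $\pi$ different from the zero section, and it is not torsion by Theorem~\ref{thm:inputs}(3). So \emph{$S(K)$ is Zariski-dense} by Lemma~\ref{lem:dense}.

\subsection{Curves of degree two}

\begin{lemma}\label{lem:two}
If $F_6$ has a multiple root in $\P^1(K)$, then $S$ satisfies the Hilbert property.
\end{lemma}

\begin{proof}
We may assume that $w^2\mid F_6$. The member $x=\mu w^2$ of $|{-2K_S}|$ has equation $y^2=w^2Q_\mu$, where
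\[
Q_\mu=F_6/w^2+\mu F_4+\mu^2F_2w^2+\mu^3w^4.
\]
For general $\mu$, this quartic does not vanish at $w=0$ by \eqref{eq:smooth}, and it has no multiple root elsewhere by Bertini's theorem. Hence $\mu=x/w^2$ defines a genus-one fibration on a blowup of $S$. It is non-constant on every anticanonical curve other than $w=0$. As $S(K)$ is dense, Proposition~\ref{prop:criterion} applies with $\deg\phi=1$.
\end{proof}

If $C\in|{-2K_S}|$, we can choose $x$ so that $C$ is given by $x=0$, $y^2=F_6$. Since $C$ has geometric genus one, $F_6$ has exactly one multiple root, which must be rational. So Lemma~\ref{lem:two} settles this case.

\subsection{Curves of degree three}

From now on $C\in|{-3K_S}|$. Let $\nu\colon C_0\to S$ be its normalization. The line bundle $\nu^*(-K_S)$ has degree $3$, and its sections $z,w$ are linearly independent. Complete them to a basis $z,w,v$. This identifies $C_0$ with a smooth cubic $\Phi(z,w,v)=0$ in $\P^2$. As $C_0$ is projectively normal, $\nu^*x$ and $\nu^*y$ are restrictions of forms $\xi,\eta\in K[z,w,v]$ of degrees $2$ and $3$.

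The form $\xi$ involves $v$, because $C$ is not contained in a member of $|{-2K_S}|$. After adding forms in $z,w$ to $v$ and to $x$, we are in one of two cases:
\begin{itemize}
\item[(a)] $\xi=\gamma v^2$ with $\gamma\in K^*$;
\item[(b)] $\xi=\lambda v$ with $\lambda\in K[z,w]$ a non-zero linear form.
\end{itemize}
In case (b), the point $z=w=0$ is not on $C_0$, since $x,z,w$ have no common zero on $S$.

Put $\Delta=F(\xi,z,w)$. This sextic is the pullback of the branch curve along the map $[\xi:z:w]$ to $\P(2,1,1)$. In case (a) we have
\begin{equation}\label{eq:Delta}
\Delta=F_6+\gamma F_4v^2+\gamma^2F_2v^4+\gamma^3v^6,
\end{equation}
and the singular points of $\Delta=0$ are the multiple roots of $F_6$ on the line $v=0$. In case (b) the map is an isomorphism over $\lambda\neq0$, so all singular points lie on $\lambda=0$. In neither case is $\Delta$ a square over $\Kb$.

Since $\eta^2-\Delta$ vanishes on $C_0$, there is a cubic form $\Psi$ with $\Delta=\eta^2-\Phi\Psi$. Set
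\[
\Phi_\mu=\Phi+2\mu\eta+\mu^2\Psi,\qquad \eta_\mu=\eta+\mu\Psi.
\]
Then
\begin{equation}\label{eq:identity}
\Delta=\eta_\mu^2-\Psi\,\Phi_\mu .
\end{equation}
We put $\Phi_\infty=\Psi$. For $\mu=\infty$, we read \eqref{eq:identity} as $\Delta=\eta^2-\Phi\,\Phi_\infty$.

\begin{mydef}
Let $C_\mu\subset\P^2$ be the cubic $\Phi_\mu=0$, and let $X\subset\P^1\times\P^2$ be the total space of these cubics. Let $\Sigma\subset\P^2(\Kb)$ be the set of common zeros of $\Phi,\eta,\Psi$. Let $X'$ be the double plane $y^2=\Delta$.
\end{mydef}

The form $\Phi$ is geometrically irreducible and $\Delta$ is not a square, so $X$ is geometrically integral and $\Sigma$ is finite. The generic fiber of $X\to\P^1$ is a smooth cubic, because $C_0$ is smooth. By \eqref{eq:identity}, setting $y=\eta_\mu$ gives a morphism $X\to X'$. It is an isomorphism over $\P^2\setminus\Sigma$, as $4\Delta$ is the discriminant of $\Phi_\mu$ with respect to $\mu$. Setting $x=\xi$ gives a dominant map $X'\dashrightarrow S$, of degree $2$ in case (a) and of degree $1$ in case (b).

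Let $\Xt$ be the minimal desingularization of $X$, with its genus-one fibration $\mu\colon\Xt\to\P^1$ and the resulting map $\phi\colon\Xt\dashrightarrow\cE$. From $\Delta=\eta^2-\Phi\Psi$ and the smoothness of $C_0$ we get
\begin{equation}\label{eq:Sigma}
\Sigma=C_0\cap\operatorname{Sing}\{\Delta=0\}.
\end{equation}

\begin{lemma}\label{lem:conditions}
The maps $\mu$ and $\phi$ satisfy conditions \textup{(2)} and \textup{(3)} of Proposition~\ref{prop:criterion}.
\end{lemma}

\begin{proof}
In case (a), $\phi$ is branched along $x=0$, which gives (2). Let $D$ be an anticanonical curve, different from $\lambda=0$ in case (b). Its equation, a linear form in $z,w$, also defines a line $\Lambda\subset\P^2$. Each component of the preimage of $\Lambda$ in $X'$ dominates $D$, and $\phi$ is \'etale at its generic point.

Suppose that $\mu$ is constant on each component. Then $\Phi_\mu|_\Lambda$ is the product of a polynomial in $\mu$ and a cubic form $\kappa$ on $\Lambda$. So all zeros of $\kappa$ lie in $\Sigma$, and $\Delta|_\Lambda$ is a scalar multiple of $\kappa^2$. In case (b), this is impossible because $\Lambda\cap\Sigma=\emptyset$ by \eqref{eq:Sigma}. In case (a), it forces $\Lambda$ to pass through a singular point of $\Delta=0$, and $\kappa$ to be a multiple of $v^3$. But then $\Delta|_\Lambda$ has a non-zero $v^2$-term by \eqref{eq:smooth} and \eqref{eq:Delta}, a contradiction.
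\end{proof}

It remains to prove that $\Xt(K)$ is dense. In case (b) we know this already, as $\Xt$ is birational to $S$. By Lemma~\ref{lem:two}, we may therefore assume for the rest of this section that
\begin{equation}\label{eq:assume}
\text{we are in case (a), and $F_6$ has no multiple root in $\P^1(K)$.}
\end{equation}

A point $p\in C_0$ lies on $C_\mu$ for $\mu=-2\eta(p)/\Psi(p)$. The graph of this function defines a curve $T\subset\Xt$, which projects isomorphically onto $C_0$. In particular $T$ is smooth of genus one and $T(K)$ is infinite. Let $d$ be the degree of $\mu|_T$, and let $h$ be the pullback to $\Xt$ of the class of a line.

\begin{lemma}\label{lem:K3}
The following hold.
\begin{enumerate}
\item Every $C_\mu$ is reduced, and $\Xt$ is a K3 surface. Every point of $X$ lying over $C_0\subset\P^2$ is smooth or of type $A_1$.
\item We have $d\in\{6,7,9\}$.
\item If $d=6$, then $X$ is smooth, and $T$ cuts out a divisor of class $2h$ on a general fiber.
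\item If $d=9$, then $X=X'$ has at most two singular points, and $T+\mu^{-1}(0)\sim3h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sextic $F_6$ has at most three multiple roots, and none is rational, so they are all conjugate. By \eqref{eq:smooth} and \eqref{eq:Delta}, a root of multiplicity $j\geq2$ gives a singularity of type $A_{j-1}$. Hence $\Delta=0$ is smooth, or has two nodes, two cusps or three nodes. By \eqref{eq:Sigma}, the set $\Sigma$ is empty or is the whole singular locus.

If there are three nodes, then $\Sigma\neq\emptyset$. Indeed, $F_6$ is then a square over $\Kb$, and the divisor $x=0$ on $S_{\Kb}$ is the sum of the two curves $L_\pm\colon y=\pm\sqrt{F_6}$. We have $\nu^*L_++\nu^*L_-=2\operatorname{div}(v)$, while $\deg\nu^*L_+=C\cdot L_+=3$ is odd. So some point of $C_0$ maps into $L_+\cap L_-$, and this point is one of the nodes.

We use two local remarks. First, if $s_1,s_2$ are local coordinates, an element of $(s_1,s_2^2)^2$ defines a singularity which is neither a node nor an ordinary cusp. Second, every $C_\mu$ is smooth at a node lying in $\Sigma$, since otherwise the quadratic part of $\Delta$ there would be a square by \eqref{eq:identity}.

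By the first remark, the common zeros of $\eta$ and $\Psi$ on $C_0$ are simple. So $d=9-|\Sigma|$, which proves (2).

Suppose that some $C_\mu$ contains a double line $s_1^2=0$. Then $\Delta\in(s_1,\eta_\mu)^2$. By the first remark, $\eta_\mu$ has three distinct zeros on the line, all singular on $\Delta=0$. These are three nodes, so they lie in $\Sigma$, and this contradicts the second remark. Hence all fibers of $X$ are reduced, and $X$ is normal.

Both $X$ and $X'$ have trivial canonical class. So $X$ is a partial crepant resolution of $X'$, with one exceptional curve over each point of $\Sigma$. The singularities of $X'$ have type $A_1$ or $A_2$. Thus $\Xt$ is a K3 surface, and $X$ is smooth over a node in $\Sigma$ and has one $A_1$-point over a cusp in $\Sigma$. This proves (1).

If $d=6$, then $\Sigma$ consists of the three nodes, so $X$ is smooth. On a general $C_\mu$, the cubic $\Phi$ cuts out $\Sigma$ and the points of $T$, while $v$ cuts out $\Sigma$. This proves (3). If $d=9$, then $\Sigma=\emptyset$, and the divisor of $\Phi$ on $\Xt$ is $T+\mu^{-1}(0)$. This proves (4).
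\end{proof}

\subsection{A non-torsion multisection}

\begin{proposition}\label{prop:nontorsion}
The multisection $T$ of $\mu\colon\Xt\to\P^1$ is not torsion with respect to $h$.
\end{proposition}

\begin{proof}
We work over $\CC$ and use standard facts on singular fibers and their monodromy \cite{MIR,SIL}. Assume that $T$ is torsion.

Let $E$ be a general fiber and $J$ its Jacobian. Let $\cT$ be the set of $p\in E$ such that $3p-h$ is torsion; it is a torsor under $J_{\mathrm{tors}}$. Let $G$ be the fundamental group of the set of $\mu$ with smooth fiber. It acts on $\cT$ by affine transformations. It is generated by the loops around the singular fibers, and we call these loops and their conjugates \emph{local monodromies}. The set $\Omega=T\cap E$ is a $G$-orbit of size $d$ in $\cT$.

The map $\mu|_T$ is unramified at every point where $\mu$ is smooth. Indeed, each fiber has a reduced component, so over the completed local ring of a point of $\P^1$ the smooth locus of $\mu$ is a N\'eron model. In it, $T$ lies in the preimage of a section under multiplication by a positive integer, and this preimage is \'etale over the base.

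\smallskip
\textbf{Step 1: every singular $C_\mu$ has only nodes.} Suppose that $C_\mu$ has a worse singularity. Being a reduced cubic, it then has a unique singular point $s$, and the fiber of $\Xt$ is additive. Since $T$ embeds in $\P^2$, it has at most one ramification point on this fiber. So the local monodromy has at most one non-trivial cycle on $\Omega$.

The monodromy of an additive fiber fixes at most four points of $J_{\mathrm{tors}}$, hence at most four points of $\cT$. As $d\geq6$, there is a non-trivial cycle, and $s\in C_0$. By Lemma~\ref{lem:K3}(1), the fiber has at most four components. It is thus of type II, III or IV. The monodromy then has order $6$, $4$ or $3$, and its fixed subgroup in $J_{\mathrm{tors}}$ has order $1$, $2$ or $3$, respectively.

For type II, the smooth curve $T$ meets the fiber with multiplicity at most $3$ at the cusp, so $d\leq4$. For type III, two distinct fixed points of $\cT$ give values of $3p-h$ of orders $1$ and $2$. They cannot both lie in the orbit $\Omega$, so $d\leq5$. Hence all additive fibers have type IV, and $d=6$.

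In that case $\Omega$ consists of three fixed points and one $3$-cycle. If $p$ is one of the fixed points, both triples have sum $3p$. By Lemma~\ref{lem:K3}(3) we get $2(3p-h)=0$. As $3p-h$ lies in the fixed subgroup of order $3$, the point $p$ is a flex. So $\Omega$ consists of flexes, and it is a union of two parallel lines in the affine plane over $\FF_3$ formed by the flexes. The group $G$ preserves the third parallel line, so it permutes these two, transitively. But the monodromies of types $\mathrm I_n$ and IV act on the flexes with order a power of $3$, so none of them exchanges the two lines. This is a contradiction.

\smallskip
\textbf{Step 2: the primary parts of $\Omega$.} All singular fibers now have type $\mathrm I_n$. A local monodromy acts on $J_{\mathrm{tors}}=H_1(E,\Q/\Z)$ by $a\mapsto a+n\langle a,\delta\rangle\delta$, where $\delta$ is its vanishing cycle. By Tate's uniformization,
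\begin{equation}\label{eq:cycles}
\text{each of its cycles on $\cT$ is a coset of a finite subgroup of $(\Q/\Z)\delta$.}
\end{equation}

For a prime $\ell$, let $\Omega_\ell$ be the image of $\Omega$ in the quotient of $\cT$ by the prime-to-$\ell$ torsion of $J$. Then $|\Omega_\ell|$ divides $d$, and $\Omega$ embeds in $\prod_\ell\Omega_\ell$. Local monodromies act on $\Omega_\ell$ with order a power of $\ell$. Call a coset of a subgroup of order $\ell$ an \emph{$\ell$-line}. If $|\Omega_\ell|>1$, then $\Omega_\ell$ is a union of $\ell$-lines, by \eqref{eq:cycles} and transitivity.

Suppose that $\ell\geq5$ and $|\Omega_\ell|>1$. Two distinct $\ell$-lines share at most one point. If $\Omega_\ell$ contained two of them, it would be the union of two $5$-lines through a point, and $G$ would fix that point. So $\Omega_\ell$ is a single $\ell$-line, and $d=\ell=7$. Each local monodromy then acts on $\Omega$ trivially or as a $7$-cycle. But the ramification divisor of $\mu|_T$ has degree $14$, which is not a multiple of $6$. We conclude that
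\[
\Omega\subset\Omega_2\times\Omega_3 .
\]
The group $G$ acts on this product through a group of order $2^i3^j$, so $d\neq7$.

We claim that $|\Omega_2|\leq3$. The map $p\mapsto3p-h$ identifies $\Omega_2$ with an orbit in $J[2^\infty]$. Since $9$ does not divide $|\SL_2(\Z/2^j)|$, we have $|\Omega_2|\in\{1,2,3,6\}$. Suppose that $3$ divides $|\Omega_2|$. The image of $G$ in $\SL_2(\FF_2)\cong S_3$ is generated by involutions and is not a $2$-group, so it is all of $S_3$. Hence there are local monodromies with $n$ odd and with $\delta$ in each of the three non-zero classes modulo $2$. Let $a\in\Omega_2$ have order $2^j$. Two of the three classes pair non-trivially with $2^{j-1}a$. The two corresponding cycles through $a$ have length $2^j$ and meet only in $a$. So $2^{j+1}-1\leq6$, which gives $j=1$ and $\Omega_2=J[2]\setminus\{0\}$. This proves the claim.

\smallskip
\textbf{Step 3: the case $d=6$.} By Step 2, $|\Omega_3|$ is $3$ or $6$. Suppose it is $6$. The group $G$ acts on $\Omega_3$ through a group generated by elements of $3$-power order, so it preserves no partition into two blocks. The classes of $\Omega_3$ modulo $J[3]$ are blocks of size at least $3$. So $\Omega_3$ lies in one coset of $J[3]$, where its complement is a $G$-stable triple. If this triple is a $3$-line, the two parallel lines are two blocks. If it is not, it is an affine frame, and $G$ acts through a group of order at most $3$. Both are impossible.

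So $\Omega_3$ is a $3$-line, on which $G$ acts through $\Z/3$. If $|\Omega_2|=3$, then $G$ is transitive on $\Omega_2\times\Omega_3$, because $S_3$ has no quotient of order $3$; this would give $d=9$. Hence $\Omega_2$ is a $2$-line. The directions of $\Omega_2$ and $\Omega_3$ generate a $G$-stable cyclic subgroup of order $6$ in $J$. This gives a map $\P^1\to X_0(6)$, which is non-constant since there are multiplicative fibers. As $X_0(6)$ has a cusp of width $6$, some fiber has type $\mathrm I_n$ with $n\geq6$. However, $X$ is smooth by Lemma~\ref{lem:K3}(3), so all fibers have at most three components. This is a contradiction.

\smallskip
\textbf{Step 4: a symmetry when $d=9$.} We show that $\Omega$ is stable under translation by a $G$-invariant point $e\in J$ of order $3$. As $|\Omega_3|>1$, some local monodromy has a cycle on $\Omega$ of length divisible by $3$. So $\Omega$ contains a $3$-line by \eqref{eq:cycles}. Hence $\Omega$ is either a coset of $J[3]$, or a union of three $3$-lines lying in distinct cosets of $J[3]$.

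In the first case $e=3p-h$ does not depend on $p\in\Omega$, so it is $G$-invariant. By Lemma~\ref{lem:K3}(4) the points of $\Omega$ have sum $3h$, so $3e=0$. If $e=0$, then $C_0$ passes through the nine flexes of $E$. It then lies in the Hesse pencil of $E$ and has the same flexes. This is absurd, since $\Omega$ moves on $C_0$ as $E$ varies. So $e$ has order $3$.

In the second case the directions of the three lines are all equal or all distinct. Suppose they are distinct. Then $G$ fixes the fourth direction in $J[3]$. Some local monodromy permutes the three lines non-trivially. It acts on $J[3]$ as a non-trivial transvection, so it permutes them cyclically, and its vanishing cycle spans the fourth direction. By \eqref{eq:cycles}, $\Omega$ contains a $3$-line in the fourth direction, which is false. So the three lines have a common direction $\langle e\rangle$. It is $G$-stable, and $G$ fixes $e$ because its generators are unipotent.

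Translation by $e$ extends to an automorphism $\theta$ of $\Xt$ which preserves $T$ and each fiber. By Lemma~\ref{lem:K3}(4), $\theta$ preserves $3h$, hence $h$. So it acts on $X=X'$, and it acts linearly on $\P^2$, preserving each $C_\mu$. It has no fixed point on a smooth $C_\mu$, so it fixes no line pointwise. In suitable coordinates it is therefore $\operatorname{diag}(1,\omega,\omega^2)$ with $\omega=e^{2\pi i/3}$, and
\[
\Phi_\mu=b_1X_1^3+b_2X_2^3+b_3X_3^3+b_0X_1X_2X_3,
\]
where the $b_i$ are quadratic forms on the base $\P^1$ and $b_1b_2b_3$ does not vanish at $\mu=0$. By Step 1 no $C_\mu$ is a cone. Hence
\begin{equation}\label{eq:coprime}
\text{$b_0$ and $b_1b_2b_3$ have no common zero.}
\end{equation}

\smallskip
\textbf{Step 5: the quotient by $\theta$.} At a zero of order $j$ of the sextic form $b_0^3+27b_1b_2b_3$, the cubic $C_\mu$ is a triangle whose vertices are permuted cyclically by $\theta$, and the fiber of $\Xt$ has type $\mathrm I_{3j}$. Since $X$ has at most two singular points, it is smooth at these vertices, and so $j=1$. There are thus six such zeros, and at each of them the quotient fibration has a fiber of type $\mathrm I_1$.

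Put $U_0=X_1X_2X_3$ and $U_i=b_iX_i^3$ for $i=1,2,3$. Then $E'=E/\theta$ is the plane cubic
\[
U_1U_2U_3=b_1b_2b_3\,U_0^3,\qquad U_1+U_2+U_3+b_0U_0=0.
\]
Its three points with $U_0=0$ are $G$-invariant flexes, and we take one of them as origin. The monodromy of each of the six $\mathrm I_1$ fibers fixes no other flex. The set $\Omega'=\Omega/\theta$ is a $G$-orbit of size three. It is a line section of $E'$, because $\Phi$ is a linear form in the $U_i$. Note that $\Omega_2$ is a quotient of $\Omega'$, so $|\Omega_2|$ is $1$ or $3$.

Suppose that $|\Omega_2|=1$. Then some local monodromy acts on $\Omega'$ as a $3$-cycle, so $\Omega'$ is a $3$-line by \eqref{eq:cycles}. Its sum is zero, so it consists of flexes. These are not $G$-invariant, so each of the six monodromies moves all of them. The triple cover $T/\theta\to\P^1$ then has ramification divisor of degree at least $12$. This is impossible, as $T/\theta$ has genus at most one.

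Suppose that $|\Omega_2|=3$. Then $\Omega'\cong\Omega_2$, so local monodromies act on $\Omega'$ with order at most $2$. The odd parts of its three points therefore coincide. By Step 2 we get $\Omega'=P+(E'[2]\setminus\{0\})$ for a $G$-invariant point $P$. The sum of $\Omega'$ is zero, so $P$ is a flex, and it lies on $U_0=0$. After renumbering, it is the point $U_0=U_3=0$. The involution exchanging $U_1$ and $U_2$ is the reflection of $E'$ about $P$, so $\Omega'$ is cut out by $U_1=U_2$. Thus, for general $\mu$, the form $\Phi$ is a linear combination of $\Phi_\mu$ and $b_1X_1^3-b_2X_2^3$. It follows that $b_0/b_3$ is constant, which contradicts \eqref{eq:coprime}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
We saw that $S(K)$ is dense and that Lemma~\ref{lem:two} covers the case $C\in|{-2K_S}|$. Let $C\in|{-3K_S}|$. By Proposition~\ref{prop:criterion} and Lemma~\ref{lem:conditions}, it is enough to show that $\Xt(K)$ is dense. This holds in case (b), where $\phi$ is birational. In case (a), either Lemma~\ref{lem:two} gives the conclusion directly, or \eqref{eq:assume} holds. Then $T$ is a non-torsion multisection by Proposition~\ref{prop:nontorsion}. Since $T(K)$ is infinite, $\Xt(K)$ is dense by Lemma~\ref{lem:dense}.
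\end{proof}

\section{Families of degree-one del Pezzo surfaces}\label{sec:families}

For Theorem~\ref{thm:2} we use the curves of \cite{DW,NIJ}. We need only one of them to have positive rank.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
After translating $t$ and $u$, we may assume that $t_0=0$ and $f(t)=f_1t+f_2t^2+f_3t^3$. The hypothesis now says that $f_2\neq0$, or else $f_1\neq0$ and $(a,d)\neq(0,0)$. We have $c\neq0$, since otherwise $S$ is singular at $[0:0:1:0]$.

Let $D$ be the curve $z=0$, with affine equation $y^2=x^3+bx+e$. For a point $P=(x_0,y_0)$ of $D$ with $y_0\neq0$, put
\[
\alpha=\frac{3x_0^2+b}{2y_0},\qquad\beta=\frac{ax_0+d}{2y_0},
\]
\[
k_0=3x_0-\alpha^2,\qquad k_1=a-2\alpha\beta,\qquad k_2=c-\beta^2 .
\]
In the chart $w=1$, write $t=z$, $u=f(t)$ and $x'=x-x_0$. The equation $y=y_0+\alpha x'+\beta u$ defines a member $C_P$ of $|{-3K_S}|$. On it, the equation of $S$ becomes
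\[
x'^3+k_0x'^2+k_1x'u+k_2u^2=0.
\]
Substituting $u=sx'$ gives $x'=-(k_0+k_1s+k_2s^2)$, and leads to the plane cubic
\[
\Gamma_P\colon\quad f_1t+f_2t^2+f_3t^3+k_0s+k_1s^2+k_2s^3=0 .
\]
Suppose that $\Gamma_P$ is smooth and $k_2\neq0$. These formulas then define a morphism $\Gamma_P\to C_P$, under which $-K_S$ pulls back to the class $h$ of a line. It is birational onto its image, since $s=u/x'$. The image has anticanonical degree $3$, so it is the whole divisor $C_P$. By Theorem~\ref{thm:1}, it suffices to find such a $P\in D(K)$ for which $3p-h$ is non-torsion, where $p\in\Gamma_P$ is the point $s=t=0$.

Take $P$ to be the generic point of $D$. The function $\varepsilon=x_0/y_0$ is a uniformizer at $\cO$. The functions $\varepsilon^2k_0$, $k_1$ and $k_2$ are regular at $\cO$, with values $3/4$, $-a/2$ and $c$. In the coordinates $\sigma=\varepsilon s$ and $\tau=\varepsilon t$, the cubic $\Gamma_P$ therefore reduces at $\cO$ to
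\[
f_3\tau^3+\tfrac34\sigma+c\sigma^3=0 .
\]
This cubic is smooth, and $p$ reduces to a flex. So $\Gamma_P$ is smooth. Reduction is injective on torsion, so $3p-h$ is either zero or non-torsion.

It is zero exactly when $p$ is a flex of $\Gamma_P$, that is, when $f_2k_0^2+f_1^2k_1=0$ in $K(D)$. As $k_0$ has a pole at $\cO$ and $k_1$ does not, this forces $f_2=0$ and $f_1^2k_1=0$. If $k_1=0$, then $a=0$ by evaluation at $\cO$, and then $d=0$. Our hypothesis excludes these possibilities, so $3p-h$ is non-torsion. Hence $N_K(3p-h)\neq0$ for all but finitely many $P\in D(K)$, and Theorem~\ref{thm:inputs}(2) gives the point we need.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Put $A=wx-k$ and $A'=lx+m$, so that $F=x(x-r)^2+AA'$. We identify a form in $z,w$ with the polynomial in $t$ obtained by setting $z=t$ and $w=1$.

\smallskip
\textbf{Hilbert property.} The divisor $A=0$ belongs to $|{-3K_S}|$ and meets $w=0$ only at $\cO$. In the chart $w=1$ it is given by $x=k$ and $y^2=k(k-r)^2$. So it is geometrically integral and birational to $v^2=k(t)$. Part (1) follows from Theorem~\ref{thm:1}.

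\smallskip
\textbf{Moduli.} Let the substitutions $x\mapsto x+q(z,w)$ and the group $\GL_2$ act on $F$, and let $l,r,m$ vary. For (2) it is enough to show that the resulting map to the $15$-dimensional space of triples $(F_2,F_4,F_6)$ has surjective differential at some point.

Let $P_j$ be the space of polynomials in $t$ of degree at most $j$. Substituting $x=k$ maps the tangent space of the target onto $P_8$. The kernel has dimension $6$, and consists of the variations of $F$ obtained by varying $A'$. So we may work in $P_8$.

We compute at a point where $A'=\epsilon w^3$ with $\epsilon\neq0$. Varying $r$ gives the subspace $k(k-r)P_2$. Modulo this, varying $q$ gives $((k-r)^2+\epsilon)P_2$, and the vector fields $w\partial_z$, $z\partial_z$, $w\partial_w$ give the span of $k'$, $tk'$ and $k$. To show that these three subspaces span $P_8$ for general $\epsilon$, it suffices to check that
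\[
k(k-r)P_2+(k-r)^2P_2+\langle k',tk',k\rangle=P_8 .
\]
The partial derivatives $k'$ and $3k-tk'$ of the separable form $k$ are independent elements of $P_2$. Choose $r$ outside their span and coprime to $k$. The first two summands then add up to $(k-r)P_5$. Modulo $k-r$, the third is $\langle k',3k-tk',r\rangle=P_2$. This proves (2).

\smallskip
\textbf{Picard rank.} Consider the total space of the family over $\A^9$. On its open subset $wA\neq0$, equation \eqref{eq:family} can be solved for the coefficient of $w^3$ in $m$. So this subset is isomorphic to an open subset of an affine space, and its Picard group is trivial. The Picard group of the generic fiber is therefore generated by the integral curves $w=0$ and $A=0$. Both are multiples of the anticanonical class, so the generic fiber has Picard rank one.

The Picard rank is determined by the Galois group of the $240$ exceptional curves. This group is unchanged by specialization outside a thin subset of $K^9$ \cite[\S3.3]{SER}, which proves (3).
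\end{proof}

\begin{thebibliography}{99}

\bibitem{BT}
F.~Bogomolov and Yu.~Tschinkel.
\newblock Density of rational points on elliptic K3 surfaces.
\newblock {\em Asian J. Math.}, 4(2):351--368, 2000.

\bibitem{BUL}
J.~Bulthuis.
\newblock Master's thesis, Universiteit Leiden, 2018.

\bibitem{CLOP}
I.~Cheltsov, K.~Loginov, D.~Orlov, and Yu.~Prokhorov.
\newblock Unirational del Pezzo surfaces of degree one.
\newblock Preprint, arXiv:2608.15435, 2026.

\bibitem{CZ}
P.~Corvaja and U.~Zannier.
\newblock On the Hilbert property and the fundamental group of algebraic varieties.
\newblock {\em Math. Z.}, 286(1-2):579--602, 2017.

\bibitem{DEM}
J.~Demeio.
\newblock Elliptic fibrations and the Hilbert property.
\newblock {\em Int. Math. Res. Not. IMRN}, (13):10260--10277, 2021.

\bibitem{DSW}
J.~Demeio, S.~Streeter, and R.~Winter.
\newblock Hilbert property for low-genus families and degree-one del Pezzo surfaces.
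\newblock Preprint, arXiv:2510.13967, 2025.

\bibitem{DJ}
J.~Desjardins and V.~Jovanovic.
\newblock Construction and applications of trisections of low genus on del Pezzo surfaces of degree one.
\newblock Preprint, arXiv:2504.08050, 2025.

\bibitem{DW}
J.~Desjardins and R.~Winter.
\newblock Density of rational points on a family of del Pezzo surfaces of degree one.
\newblock {\em Adv. Math.}, 405:108489, 2022.
\newblock With an appendix by J.-L. Colliot-Th\'el\`ene.

\bibitem{FW}
G.~Faltings, G.~W\"ustholz, et al.
\newblock {\em Rational points}.
\newblock Aspects of Mathematics, E6. Vieweg, Braunschweig, third edition, 1992.

\bibitem{vGS}
B.~van Geemen and A.~Sarti.
\newblock Nikulin involutions on K3 surfaces.
\newblock {\em Math. Z.}, 255(4):731--753, 2007.

\bibitem{MIR}
R.~Miranda.
\newblock {\em The basic theory of elliptic surfaces}.
\newblock ETS Editrice, Pisa, 1989.

\bibitem{NIJ}
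W.~Nijgh.
\newblock Rational points on a family of del Pezzo surfaces of degree one.
\newblock Master's thesis, Universiteit Leiden, 2022.

\bibitem{SvL}
C.~Salgado and R.~van Luijk.
\newblock Density of rational points on del Pezzo surfaces of degree one.
\newblock {\em Adv. Math.}, 261:154--199, 2014.

\bibitem{SER}
J.-P. Serre.
\newblock {\em Topics in Galois theory}.
\newblock A K Peters, Wellesley, MA, second edition, 2008.

\bibitem{SIL}
J.~H. Silverman.
\newblock {\em Advanced topics in the arithmetic of elliptic curves}.
\newblock Graduate Texts in Mathematics, 151. Springer, New York, 1994.

\end{thebibliography}
\end{document}
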